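\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{An elementary proof of Manivel's stability theorem\\ for Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Kronecker coefficient $g(\alpha,\beta,\gamma)$ counts the invariants in a tensor product of three irreducible representations of a symmetric group. These numbers are hard to compute, but they behave very regularly when the partitions grow in suitable directions. Murnaghan \cite{mur} observed this for the growth of the first rows, and Stembridge \cite{stem} introduced the general notion.

\medskip\noindent{\bf Definition.}
A triple $(\lambda,\mu,\nu)$ with $g(\lambda,\mu,\nu)\ne 0$ is {\it stable} if, for all partitions $\alpha,\beta,\gamma$, the sequence $g(\alpha+k\lambda,\beta+k\mu,\gamma+k\nu)$ is eventually constant.

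\medskip
The main theorem of Manivel's paper \cite[Theorem 2]{man} produces stable triples together with their limits. It starts from an equivariant embedding
$$Fl_*(V)\times Fl_*(W)\hookrightarrow Fl_*(V\otimes W)$$
of flag varieties of arbitrary types. The embedding is assumed to be {\it stabilizing}, which is a convexity condition on the symmetric algebra of its conormal bundle, and the limits are multiplicities involving this algebra. Three kinds of arguments are known for the theorem or for parts of it.
\begin{enumerate}
\item Manivel's proof, which goes back to \cite{man-if}, uses the Borel-Weil theorem, Taylor expansions along the subvariety, and Serre's vanishing theorem.
\item Stembridge \cite{stem} and Vallejo \cite{val} argue combinatorially, with Kostka numbers. They obtain stability for triples coming from {\it additive} matrices. Their hypothesis is not stated in terms of embeddings, and they bound the sequence rather than compute its limit.
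\item Sam and Snowden \cite{ss} proved, using finitely generated algebras, that a triple is stable as soon as $g(k\lambda,k\mu,k\nu)=1$ for all $k$. Paradan \cite{par} derived from ``quantization commutes with reduction'' a limit formula for general branching problems, which contains Manivel's. Pelletier \cite{pel} reached such a formula through semistable points and Luna's slice theorem. These results are more general than the one considered here, and we do not recover them.
\end{enumerate}

We prove the whole of Manivel's theorem, limit formula included, from the expression of a Schur polynomial as a quotient of alternants and the separation of a point from a polytope. No sections of bundles, vanishing theorems, finite generation or quotients are needed. The paper contains the following.
\begin{enumerate}
\item Whatever the types of the flags, an embedding is stabilizing if and only if it comes from an additive standard tableau (Proposition \ref{additive}). In \cite{man} this is shown in cases where the Levi subgroup is a torus. We have not seen the general statement elsewhere, and it is what makes an elementary proof possible.
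\item An additive tableau gives a direction in which Weyl's formula can be expanded as a series. Most terms then escape to infinity, and the others add up to the limit (Proposition \ref{limit}). Manivel's theorem follows (Theorem \ref{main}).
\item The same computation bounds the rank from which the sequence is constant (Proposition \ref{effective}). For Murnaghan's stability it returns Brion's bound.
\end{enumerate}

Several ingredients are borrowed. The series expansion is the one behind Kostant's branching formula \cite[Chapter IX]{knapp}. It was applied to Kronecker coefficients by Mishna, Rosas and Sundaram \cite{mrs} and by Mishna and Trandafir \cite{mt}, who work with one particular ordering of the variables and find a stable face of the Kronecker polyhedron. Limits along additive matrices are also computed in \cite[Section 5]{par}. Systems of arrows as obstructions to additivity are due to Santoyo and Vallejo \cite{sv}. The invariants that we attach to such systems are the classical trace invariants of an operator on a tensor product, see for example \cite{grb}.

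\section{From Kronecker to Weyl}

\subsection{Schur-Weyl duality}

Let $V$ and $W$ be complex vector spaces with bases $v_1,\ldots,v_m$ and $w_1,\ldots,w_n$, and let $G=GL(V)\times GL(W)$. Partitions are padded with zeros when needed, and $g$ vanishes on triples of unequal sizes. By Schur-Weyl duality,
\begin{equation}\label{sw}
S_\alpha(V\otimes W)=\bigoplus_{\ell(\beta)\le m,\ \ell(\gamma)\le n}(S_\beta V\otimes S_\gamma W)^{\oplus g(\alpha,\beta,\gamma)}.
\end{equation}
The next statement is well known \cite{chm,man}. We recall its proof.

\begin{prop}[Monotonicity]\label{mon}
If $g(\lambda,\mu,\nu)\neq 0$, then $g(\alpha+\lambda,\beta+\mu,\gamma+\nu)\ge g(\alpha,\beta,\gamma)$.
\end{prop}

\noindent{\it Proof.} Take $U,V,W$ of large dimensions. By the Cauchy formula and (\ref{sw}), $g(\alpha,\beta,\gamma)$ is the dimension of the space of highest weight vectors of weight $(\alpha,\beta,\gamma)$ in the polynomial ring $\Sym(U\otimes V\otimes W)$. Multiplication by a nonzero highest weight vector of weight $(\lambda,\mu,\nu)$ is injective. $\Box$

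\subsection{Weyl's formula}

For variables $z_1,\ldots,z_r$, put $\Delta(z)=\prod_{p<q}(1-z_q/z_p)$ and $\delta=(r-1,\ldots,1,0)$. The character $s_\alpha$ of the irreducible $GL_r$-module of highest weight $\alpha$ satisfies
\begin{equation}\label{weyl}
\Delta(z)\,s_\alpha(z)=\sum_{\pi\in\mathfrak S_r}\sgn(\pi)\,z^{\pi(\alpha+\delta)-\delta}.
\end{equation}
The only non increasing exponent on the right is $\alpha$, so multiplying a character by $\Delta$ exhibits its multiplicities.

We use this in the following form. Let $x_1,\ldots,x_m,y_1,\ldots,y_n$ be the coordinates on the diagonal torus of $G$. Let $L\subset G$ be the group of block diagonal matrices for some choice of blocks, and let $\Delta_L$ be the product of the $\Delta$'s of the blocks. In particular $\Delta_G=\Delta(x)\Delta(y)$. For partitions $\beta,\gamma$ with at most $m,n$ parts, the irreducible $L$-module of highest weight $(\beta,\gamma)$ occurs in a finite dimensional $L$-module $M$ with multiplicity
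\begin{equation}\label{extract}
[x^\beta y^\gamma]\ \Delta_L\,\ch(M),
\end{equation}
where the bracket means taking a coefficient.

\section{Stabilizing embeddings and standard tableaux}

\subsection{The setting}

Let $\iota$ be a $G$-equivariant embedding of $Y=Fl_*(V)\times Fl_*(W)$ into $X=Fl_*(V\otimes W)$, the three types being arbitrary. Let $o\in Y$ be the point fixed by the lower triangular matrices, and let $L$ be the block diagonal Levi factor of its stabilizer. For a homogeneous bundle $E$ on $Y$, the graded bundle $gr(E)$ of \cite{man} amounts to the fibre of $E$ at $o$, viewed as an $L$-module. So we only need to describe fibres.

Write the flag $\iota(o)$ as $V\otimes W=C_1\supset C_2\supset\cdots\supset 0$. It is fixed by the diagonal torus, and the vectors $v_i\otimes w_j$ have distinct weights. Hence
$$C_r=\langle v_i\otimes w_j,\ t(i,j)\ge r\rangle$$
for some filling $t$ of the $m\times n$ rectangle. Since the lower triangular matrices fix the flag, {\it $t$ is non decreasing along rows and columns}.

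Cut a partition $\alpha$ with at most $mn$ parts into consecutive strings $\alpha^{(1)},\alpha^{(2)},\ldots$ of lengths $\dim (C_r/C_{r+1})$. The irreducible homogeneous bundle $E_\alpha$ on $X$ is the one whose fibre at $\iota(o)$ is
$$F_\alpha=\bigotimes_r S_{\alpha^{(r)}}(C_r/C_{r+1}).$$
(This is the convention for which $E_\alpha$ has $S_\alpha(V\otimes W)$ as its space of sections, a fact that we do not use.)

We call $\lambda$ {\it admissible} if each of its strings is constant, so that $E_\lambda$ is a line bundle. Then $L$ acts on $F_\lambda$ by a character, whose weight is denoted $(a(\lambda),b(\lambda))$. We call $\lambda$ {\it ample} if, in addition, different strings have different values. The strict partitions of \cite{man} are admissible.

\subsection{The conormal space}

An {\it arrow} is a pair of boxes $(i,j)\to(i',j')$ with $t(i,j)<t(i',j')$. Its {\it weight} is the monomial $x_{i'}y_{j'}/x_iy_j$.

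The trace form identifies the cotangent space of $X$ at $\iota(o)$ with
$$\{Z\in End(V\otimes W),\ Z(C_r)\subset C_{r+1}\ \mbox{for all } r\}.$$
This space has a basis of weight vectors $M_{i'i}\otimes M_{j'j}$ indexed by the arrows, where the $M$'s are elementary matrices. As $\iota(Y)$ is a $G$-orbit, the conormal space $N^*$ at $o$ is the subspace orthogonal to $\mathfrak{gl}(V)\otimes 1+1\otimes\mathfrak{gl}(W)$. Two consequences will be needed.

First, if an arrow is {\it oblique}, meaning that $i\ne i'$ and $j\ne j'$, then $M_{i'i}\otimes M_{j'j}$ belongs to $N^*$, because both factors are traceless.

Second, the quotient of the cotangent space of $X$ by $N^*$ is the cotangent space of $Y$. The weights of the latter are the monomials $\theta$ such that $1-\theta$ is a factor of $\Delta_G$ but not of $\Delta_L$. Counting weights with multiplicities, we get
\begin{equation}\label{conormal}
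\frac{\Delta_G}{\prod_{\theta\ \mathrm{weight\ of\ an\ arrow}}(1-\theta)}
=\frac{\Delta_L}{\prod_{\theta\ \mathrm{weight\ of}\ N^*}(1-\theta)}.
\end{equation}

\medskip\noindent{\bf Definition} \cite{man}.
The embedding $\iota$ is {\it stabilizing} if there is a linear form which is positive on all the highest weights of the $L$-modules $\Sym^dN^*$, $d>0$.

\subsection{Additive tableaux}

A standard tableau $T$ of shape $m\times n$ is {\it additive} if there are real numbers $\xi_1<\cdots<\xi_m$ and $\eta_1<\cdots<\eta_n$ such that the sums $\xi_i+\eta_j$ are distinct and $T$ numbers the boxes in the order of these sums. It {\it refines} $t$ if it increases along every arrow.

The definition of a stabilizing embedding concerns only highest weights, and only the conormal directions. The next statement shows that it controls all the weights of the cotangent space of $X$.

\begin{prop}\label{additive}
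The embedding $\iota$ is stabilizing if and only if $t$ is refined by an additive standard tableau.
\end{prop}

\noindent{\it Proof.} Given such a tableau, the linear form $(\xi,\eta)$ is positive on the weights of the arrows, hence on all the weights of $\Sym^dN^*$ for $d>0$.

Conversely, let $\iota$ be stabilizing. We claim that some linear form is positive on the weights of all the arrows. If not, the origin is in the convex hull of their exponent vectors, and is a convex combination of them with rational coefficients. So there is a list of $d\ge 1$ arrows $(i_r,j_r)\to(i'_r,j'_r)$, with repetitions allowed, whose weights have product $1$. This means that
$$i'_r=i_{\sigma(r)},\qquad j'_r=j_{\tau(r)}\qquad (1\le r\le d)$$
for some permutations $\sigma,\tau\in\mathfrak S_d$. Choose the list with $d$ minimal.

{\it All the arrows in the list are oblique.} Suppose that $j'_r=j_r$, so that $i_r<i'_r$. Let $s=\sigma(r)$. Then $i_s=i'_r>i_r$, so $s\neq r$ and
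$$t(i_r,j_s)\le t(i_s,j_s)<t(i'_s,j'_s).$$
Thus $(i_r,j_s)\to(i'_s,j'_s)$ is an arrow. Its weight is the product of the weights of the arrows numbered $r$ and $s$, so it can replace them both. This contradicts minimality. The case $i'_r=i_r$ is symmetric.

{\it The list yields an invariant.} For $Z\in End(V\otimes W)$, let $Z_{i,j}^{i',j'}$ be its coefficient on $M_{i'i}\otimes M_{j'j}$, and put
$$\Phi(Z)=\sum_{I\in\{1,\ldots,m\}^d}\ \sum_{J\in\{1,\ldots,n\}^d}\ \prod_{r=1}^d Z_{I_r,\,J_r}^{I_{\sigma(r)},\,J_{\tau(r)}}.$$
This is the trace of $Z^{\otimes d}$ composed with an operator that permutes the factors of $V^{\otimes d}$ and, separately, those of $W^{\otimes d}$. That operator commutes with $G$, so $\Phi$ is invariant under conjugation by $G$. Now
$$Z_0=\sum_{r=1}^d M_{i'_ri_r}\otimes M_{j'_rj_r}$$
belongs to $N^*$, since the arrows are oblique. All the terms of $\Phi(Z_0)$ are nonnegative, and the one with $I=(i_r)$, $J=(j_r)$ is positive. So $\Phi$ restricts to a nonzero $L$-invariant form of degree $d$ on $N^*$. By complete reducibility, $\Sym^dN^*$ contains the trivial $L$-module, whose highest weight is zero. This contradicts the hypothesis, and the claim is proved.

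We now have $\xi,\eta$ such that $\xi_i+\eta_j$ increases along every arrow. A small perturbation makes these sums distinct. If $i<i'$ and $\xi_i>\xi_{i'}$, then no pair $(i,j)\to(i',j)$ is an arrow. The rows $i$ and $i'$ of $t$ are therefore equal, and we may exchange $\xi_i$ with $\xi_{i'}$. In this way we sort $\xi$, and likewise $\eta$. Numbering the boxes in the order of the sums gives the required tableau. $\Box$

\section{Kronecker coefficients and series expansions}

\subsection{The limit along an additive tableau}

Fix an additive standard tableau $T$, defined by $\xi,\eta$, and put $z_{T(i,j)}=x_iy_j$. For a partition $\lambda$ with at most $mn$ parts we have $z^\lambda=x^{a_T(\lambda)}y^{b_T(\lambda)}$, where
$$a_T(\lambda)_i=\sum_j\lambda_{T(i,j)},\qquad b_T(\lambda)_j=\sum_i\lambda_{T(i,j)}.$$
These are partitions because $T$ is standard.

Define the {\it height} of a Laurent monomial by $h(x^\beta y^\gamma)=\sum\xi_i\beta_i+\sum\eta_j\gamma_j$. Then $h(z_1)<\cdots<h(z_{mn})$. By the rearrangement inequality, for any non increasing sequence $\mu$ and any permutation $\pi$,
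\begin{equation}\label{rearr}
h(z^{\pi\mu-\mu})>0\qquad\mbox{unless}\quad\pi\mu=\mu.
\end{equation}

We work in the ring of formal series having finitely many monomials below any given height. Each factor of $\Delta_G$ or of $\Delta(z)$ has the form $1-\theta$ with $h(\theta)>0$, and is inverted by a geometric series. In particular $\Delta_G/\Delta(z)$ equals $1$ plus terms of positive height.

The maximal intervals on which $\lambda$ is constant cut the variables $z$, and any partition $\alpha$ with at most $mn$ parts, into strings. Let $s^\lambda_\alpha(z)$ be the product, over these intervals, of the Schur polynomial of the string of $\alpha$ in the corresponding string of variables.

\begin{prop}\label{limit}
Let $\lambda,\alpha,\beta,\gamma$ be partitions with at most $mn,mn,m,n$ parts respectively, and let $g_k=g(\alpha+k\lambda,\beta+ka_T(\lambda),\gamma+kb_T(\lambda))$. If $\alpha,\beta,\gamma$ are empty, then $g_k=1$ for all $k\ge 0$. In general, for $k$ large,
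\begin{equation}\label{lim}
g_k=[x^\beta y^\gamma]\ \frac{\Delta_G\ s^\lambda_\alpha(z)}{\prod_{\lambda_p>\lambda_q}(1-z_q/z_p)}.
\end{equation}
\end{prop}

\noindent{\it Proof.} By (\ref{sw}) and (\ref{extract}), $g_k$ is the coefficient of $x^\beta y^\gamma$ in $z^{-k\lambda}\Delta_G\,s_{\alpha+k\lambda}(z)$. By (\ref{weyl}),
\begin{equation}\label{sum}
g_k=\sum_{\pi\in\mathfrak S_{mn}}\sgn(\pi)\ [x^\beta y^\gamma]\ z^{k(\pi\lambda-\lambda)}\,z^{\pi(\alpha+\delta)-\delta}\,\frac{\Delta_G}{\Delta(z)}.
\end{equation}
If $\alpha,\beta,\gamma$ are empty, the identity contributes $1$. Any other $\pi$ contributes $0$, since by (\ref{rearr}) its series has only monomials of positive height.

In general, if $\pi\lambda\ne\lambda$, then by (\ref{rearr}) the lowest height in the series indexed by $\pi$ tends to infinity with $k$. So this $\pi$ contributes $0$ for $k$ large. The remaining permutations are those that preserve each string. Applying (\ref{weyl}) to each string gives
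$$\sum_{\pi\lambda=\lambda}\sgn(\pi)\,z^{\pi(\alpha+\delta)-\delta}=s^\lambda_\alpha(z)\prod_{p<q,\ \lambda_p=\lambda_q}(1-z_q/z_p).$$
Multiplying by $\Delta_G/\Delta(z)$ we obtain (\ref{lim}). $\Box$

\subsection{Application to stabilizing embeddings}

We can now prove \cite[Theorem 2]{man}.

\begin{theo}[Manivel]\label{main}
Let $\iota$ be a stabilizing embedding and $\lambda$ an admissible partition.
\begin{enumerate}
\item For all $k\ge 0$, one has $g(k\lambda,ka(\lambda),kb(\lambda))=1$.
\item For partitions $\alpha,\beta,\gamma$ of any lengths, the sequence $g(\alpha+k\lambda,\beta+ka(\lambda),\gamma+kb(\lambda))$ is non decreasing and eventually constant. Thus $(\lambda,a(\lambda),b(\lambda))$ is stable.
\item Let $\lambda$ be ample, and let $\alpha,\beta,\gamma$ have at most $mn,m,n$ parts, so that $E_\alpha$ and the weight $(\beta,\gamma)$ are defined. Then the limit is the multiplicity of the highest weight $(\beta,\gamma)$ in $gr(\iota^*E_\alpha)\otimes\Sym(gr(N^*))$, that is, in the $L$-module $F_\alpha\otimes\Sym(N^*)$.
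\item If $\alpha$ is also admissible, this is the multiplicity of the highest weight $(\beta-a(\alpha),\gamma-b(\alpha))$ in $\Sym(N^*)$.
\end{enumerate}
\end{theo}

\noindent{\it Proof.} By Proposition \ref{additive}, some additive standard tableau $T$ refines $t$. The weights of $C_1/C_2, C_2/C_3,\ldots$ are then consecutive strings of the variables $z_1,\ldots,z_{mn}$. In particular $F_\lambda$ has weight $z^\lambda$, so $a(\lambda)=a_T(\lambda)$ and $b(\lambda)=b_T(\lambda)$. Assertion 1 is now part of Proposition \ref{limit}.

The sequence in assertion 2 is non decreasing by assertion 1 and Proposition \ref{mon}. It is eventually constant by Proposition \ref{limit} when $\alpha,\beta,\gamma$ have at most $mn,m,n$ parts. For longer partitions, append large generic terms to $\xi$ and $\eta$. This extends $T$ to an additive tableau on as large a rectangle as we wish, with the new boxes numbered last. Since $\lambda$ has at most $mn$ parts, $a_T(\lambda)$ and $b_T(\lambda)$ only acquire zeros, and Proposition \ref{limit} applies to the new tableau.

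If $\lambda$ is ample, its intervals of constancy are the strings defined by the flag. So $s^\lambda_\alpha(z)=\ch(F_\alpha)$, and the pairs $(p,q)$ with $\lambda_p>\lambda_q$ are exactly the arrows. By (\ref{conormal}), the series in (\ref{lim}) equals
$$\frac{\Delta_L\,\ch(F_\alpha)}{\prod_{\theta\ \mathrm{weight\ of}\ N^*}(1-\theta)}=\sum_{d\ge 0}\Delta_L\,\ch(F_\alpha\otimes\Sym^dN^*).$$
The weights of $N^*$ have positive height, so only finitely many $d$ contribute to the coefficient of $x^\beta y^\gamma$. Assertion 3 follows from (\ref{extract}). Finally, for $\alpha$ admissible, $F_\alpha$ is the character of $L$ of weight $(a(\alpha),b(\alpha))$, which gives assertion 4. $\Box$

\section{Effective stability}

\subsection{A general bound}

Formula (\ref{sum}) is exact, so it also tells us when the limit is reached. Keep the additive tableau $T$ and the notation of Proposition \ref{limit}. For more flexibility, let the height $h$ now be defined by any non decreasing sequences $\xi,\eta$ such that $h_p=h(z_p)$ is non decreasing in $p$. The series are expanded as before.

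\begin{prop}\label{effective}
The equality (\ref{lim}) holds for each $k\ge 0$ such that
$$(h_{p+1}-h_p)\bigl(\alpha_p-\alpha_{p+1}+k(\lambda_p-\lambda_{p+1})+1\bigr)>h(x^\beta y^\gamma)-h(z^\alpha)$$
for all $p<mn$ with $\lambda_p>\lambda_{p+1}$.
\end{prop}

\noindent{\it Proof.} Put $\mu=\alpha+k\lambda+\delta$. The series indexed by $\pi$ in (\ref{sum}) is $z^\alpha z^{\pi\mu-\mu}\Delta_G/\Delta(z)$, and the monomials of $\Delta_G/\Delta(z)$ have nonnegative height. If $\pi\lambda\neq\lambda$, there is a $p$ with $\lambda_p>\lambda_{p+1}$ such that $\pi$ does not preserve $\{1,\ldots,p\}$. Summation by parts gives
$$h(z^{\pi\mu-\mu})=\sum_{q<mn}(h_{q+1}-h_q)\sum_{r\le q}\bigl(\mu_r-(\pi\mu)_r\bigr)\ \ge\ (h_{p+1}-h_p)(\mu_p-\mu_{p+1}),$$
since all the terms are nonnegative and the inner sum for $q=p$ is at least $\mu_p-\mu_{p+1}$. By hypothesis, every monomial of the series is then higher than $x^\beta y^\gamma$, so $\pi$ contributes $0$. $\Box$

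\subsection{Murnaghan's stability}

Take $\lambda=(1)$, with $m,n\ge 2$ large enough for $\alpha,\beta,\gamma$. Let $\xi=(0,1,\ldots,1)$ and $\eta=(0,1,\ldots,1)$, and let $T$ be defined by a small generic increasing perturbation of these sequences. Then $h_1=0$, $h_2=1$, and $h_p\ge1$ for $p\ge 2$. If a bar denotes removal of the first part, we get
$$h(x^\beta y^\gamma)-h(z^\alpha)\le|\bar\beta|+|\bar\gamma|-|\bar\alpha|.$$
By Proposition \ref{effective}, the coefficient $g(\alpha+(k),\beta+(k),\gamma+(k))$ has reached its limit as soon as
$$|\alpha|+k\ \ge\ |\bar\beta|+|\bar\gamma|+\alpha_2.$$
This is Brion's bound \cite{bri}, in the form recalled in \cite{bor}.

\end{document}
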